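\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{koro}[satz]{Corollary}
\newtheorem{anmerk}[satz]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Solution of Multidimensional Impulse Control Problems Using Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the shape of optimal impulse control strategies is determined in every dimension for problems with a concave running reward and a fixed cost per intervention. The underlying process is any strictly $\alpha$-stable L\'evy process, $0<\alpha\leq2$, with no assumption of symmetry or non-degeneracy. It is optimal to shift the process to a fixed point whenever it leaves a bounded convex set. The sets belonging to different costs are superlevel sets of one concave function, and their boundaries are everywhere of class $C^{1,1}$ if the reward is. These results follow from an inequality of Brunn--Minkowski type for optimal stopping problems. Examples show that convexity can be destroyed by adding a drift to a Brownian motion, or by adding proportional costs.
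\end{abstract}

\textbf{Keywords:} impulse control strategies; convex continuation regions; stable processes; Gittins index; free boundaries \vspace{.4cm}

\textbf{Subject Classifications:} 49N25, 60G40, 60G52, 35R35.

\section{Introduction}
Impulse control is the natural model for a decision maker who pays a fixed charge for each action. Much of its use in inventory theory, cash management and economics rests on the simple form of the solution. For a one-dimensional Brownian motion with the usual convex holding costs, it is optimal to wait inside an interval and to shift the process back when it leaves, see \cite{CR} and \cite{HST}. Threshold strategies have also been obtained for one-dimensional processes with jumps, see \cite{CS}, \cite{CSo} and the references therein.

Many applications are, however, multidimensional. We mention the rebalancing of a portfolio for a single fee, see \cite{MP}, and the firm that revises all its prices for a single menu cost, see \cite{AL}. The general theory covers such problems. The value function solves a quasi-variational inequality (\cite{BL}), and its regularity is known for non-degenerate diffusions and jump diffusions (\cite{GW}, \cite{DGW}). For general Markov processes, Christensen \cite{C} characterized it by a minimality property among superharmonic functions and derived an optimal strategy from this. These results do not tell us what the continuation region looks like. The known answers rely on explicit computations for quadratic costs, which lead to balls or ellipsoids, see \cite{AW}, \cite{AL}, \cite{AMS}, and, for the related obstacle problem with the fractional Laplacian, the recent paper of Kitano \cite{Ki}. For jump processes, the regularity theory for the free boundary applies near so-called regular points and needs ellipticity, see \cite{CRS}.

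On the other hand, much is known about the concavity of solutions to boundary value problems in a \emph{given} convex domain. For Brownian motion we refer to \cite{Ko}, \cite{Ke} and \cite{Bo}. For isotropic stable processes, the concavity of a power of the mean exit time was a long-standing problem. After the Cauchy case had been treated in \cite{Ku} and \cite{LS}, it was solved very recently by Liu, Shi and Zhang \cite{LSZ}, who also treat the Poisson equation with a positive right-hand side. In a control problem the domain is unknown, its convexity is the point in question, and the right-hand side changes sign. For the second-order obstacle problem with concave forcing, a power concavity result is announced in \cite[Section 6]{Ki}, so the Brownian case of our concavity statement may overlap with that forthcoming work. We know of no such result for jump processes.

The question is therefore whether the interval of the one-dimensional theory becomes a convex set in higher dimensions. The aim of this article is to prove that it does, for every concave reward tending to $-\infty$, every fixed cost, and every strictly stable L\'evy process. This class contains Brownian motions with arbitrary covariance, deterministic drifts, Cauchy processes with drift, and stable processes with one-sided jumps or independent coordinates. The main results are Theorems \ref{thm:BM} and \ref{thm:main} in the following section. The first says that, after taking the $(1+\alpha)$-th root, the value of an optimal stopping problem is concave under Minkowski combination of the rewards. The second describes the solution of the impulse control problem. The continuation region is convex, the target is unique if the reward is strictly concave, and the free boundary has no singular points if the reward is differentiable.

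The overall plan is that of the classical concavity maximum principles, see \cite{Ko}, \cite{Ke}, \cite{ALL} and \cite{Sal}: a combination of two solutions is compared with a supersolution. As in \cite{C}, we use that the value function is the smallest supersolution, and so we need no prior information on the free boundary. The decisive step is an inequality for the stable generator, Proposition \ref{prop:key}. It is proved ray by ray, by applying the one-dimensional Brunn--Minkowski inequality to level sets, as in the usual proof of the Pr\'ekopa--Leindler inequality (\cite{BrL}).

In Section \ref{sec:examples} we represent the value function as an expected infimum, treat the long-run average criterion, and extend the concavity of mean exit times to all strictly stable processes. We also show the limits of the theory. Among continuous L\'evy processes in dimension $d\geq2$, convexity holds for the strictly stable ones only, and it can fail for arbitrarily small proportional costs.

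\section{General theory}\label{sec:theory}
Let $X$ be a L\'evy process in $\R^d$, $d\geq1$, with its augmented natural filtration, started in $x$ under $\Pro_x$. We fix a discount rate $r>0$ and a cost $K>0$. Stopping times may be infinite, in which case discounted terminal terms are zero. For open $D$ we write $\tau_D=\inf\{t\geq0:X_t\notin D\}$. Our rewards are taken from
\[\G=\{g:\R^d\to\R\mid g\mbox{ is continuous and }g(x)\to-\infty\mbox{ as }|x|\to\infty\}.\]

An \emph{impulse control strategy} $S=(\tau_n,\gamma_n)_{n\geq1}$ consists of stopping times $\tau_n\nearrow\infty$ and $\mathcal F_{\tau_n}$-measurable points $\gamma_n\in\R^d$. With $\tau_0=0$ and $\gamma_0=X_0$, the controlled process is $X^S_t=\gamma_n+X_t-X_{\tau_n}$ for $\tau_n\leq t<\tau_{n+1}$. For $f\in\G$ the value function is
\[v(x)=\sup_S\E_x\left(\int_0^\infty e^{-rt}f(X^S_t)dt-K\sum_{n=1}^\infty e^{-r\tau_n}\right).\]
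The maximum operator gives the constant $Mv=\sup v-K$, and the \emph{continuation region} is $\{v>Mv\}$.

For a function $g$ that is bounded above, we also consider
\begin{equation}\label{eq:u}
u_g(x)=\sup_\tau\E_x\int_0^\tau e^{-rt}g(X_t)dt,\qquad C_g=\{u_g>0\},
\end{equation}
and the Gittins index
\[\Gamma_g(x)=\sup_\tau\frac{\E_x\int_0^\tau e^{-rt}g(X_t)dt}{\E_x\int_0^\tau e^{-rt}dt},\]
where the last supremum runs over the stopping times with positive denominator. For $g\in\G$, $c\in\R$ and $\delta>0$, the definitions give
\begin{equation}\label{eq:basic}
C_{g-c}=\{\Gamma_g>c\},\qquad g\leq\Gamma_g\leq\max g,\qquad 0\leq u_g\leq u_{g+\delta}\leq u_g+\delta/r.
\end{equation}

Let $A$ be the generator of $X$. There is a constant $c_A$ with $\|A\xi\|_\infty\leq c_A\|\xi\|_{C^2}$ for $\xi\in C_b^2$, and Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\E_xe^{-r\tau}\xi(X_\tau)-\xi(x)=\E_x\int_0^\tau e^{-rt}(A-r)\xi(X_t)dt.
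\end{equation}
We call $W\in C_b^2$ a \emph{supersolution} for $g$ if $W\geq0$ and $(A-r)W+g\leq0$. By \eqref{eq:dynkin}, each supersolution majorizes $u_g$. The following facts are of a standard nature and are proved in Appendix \ref{appendix}.

\begin{lem}\label{lem:basic}
Let $g\in\G$ and $\delta>0$.
\begin{enumerate}[(i)]
\item For $m,\epsilon>0$ there is a number $N=N(m,\epsilon,d,c_A)$ with the following property. If $u_g\leq m$, and $g\leq-N$ outside a compact set $F$, then $u_g(x)=0$ whenever $\dist(x,F)\geq\epsilon$.
\item The function $u_g$ is continuous with compact support, $\tau_{C_g}$ is optimal in \eqref{eq:u}, and for all stopping times $\tau\leq\tau_{C_g}$
\[u_g(x)=\E_x\left(\int_0^\tau e^{-rt}g(X_t)dt+e^{-r\tau}u_g(X_\tau)\right).\]
\item There is a supersolution $W\in C_c^\infty$ for $g$ with $W\leq u_{g+\delta}$.
\item Let $A_n$ be generators of L\'evy processes with $\sup_nc_{A_n}<\infty$ and $\|(A_n-A)\xi\|_\infty\leq\epsilon_n\|\xi\|_{C^3}$ for $\xi\in C_c^\infty$, where $\epsilon_n\to0$. Then the corresponding value functions fulfill $u_{g-\delta}\leq u^n_g\leq u_{g+\delta}$ for all large $n$.
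\end{enumerate}
\end{lem}

We first reduce the control problem to optimal stopping. For fixed costs this idea is well known, see \cite{KV} and \cite{MP}.

\begin{prop}\label{prop:reduction}
Let $f\in\G$. There is a unique $c\in\R$ with $\max u_{f-c}=K$, and
\[v=c/r+u_{f-c},\qquad Mv=c/r.\]
If $y^*$ is a maximum point of $v$, then it is optimal to shift the process to $y^*$ whenever it is outside $C_{f-c}$.
\end{prop}

\begin{proof}
The function $c\mapsto\max u_{f-c}$ is finite, convex and non-increasing. It vanishes for $c\geq\max f$. Stopping at the exit from a ball shows that it tends to $\infty$ as $c\to-\infty$. Hence it takes the value $K$ exactly once. Write $g=f-c$ for this $c$.

Let $S$ be a strategy. We may assume $\sum_n\E_xe^{-r\tau_n}<\infty$, since otherwise its reward is $-\infty$. By the strong Markov property,
\[\E_x\int_{\tau_n}^{\tau_{n+1}}e^{-rt}g(X^S_t)dt\leq\E_xe^{-r\tau_n}u_g(\gamma_n).\]
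The right-hand side is $u_g(x)$ for $n=0$ and at most $K\E_xe^{-r\tau_n}$ for $n\geq1$. Summing over $n$, the reward of $S$ is at most $c/r+u_g(x)$.

For the strategy in the statement, all these inequalities are equalities by Lemma \ref{lem:basic}(ii). As $y^*$ lies in the open set $C_g$, the times between interventions are independent copies of a strictly positive random variable. Therefore $\sum_n\E_xe^{-r\tau_n}<\infty$ and $\tau_n\nearrow\infty$, and the bound is attained.
\end{proof}

For the rest of this section, $X$ is \emph{strictly $\alpha$-stable}, $0<\alpha\leq2$. This means that under $\Pro_0$ the variables $X_t$ and $t^{1/\alpha}X_1$ have the same law. We write
\[p=1+\alpha,\qquad\beta=\min\{p,2\}.\]
These processes are described in \cite[Section 14]{Sato}. For $\alpha=2$, $X$ is a Brownian motion without drift and with an arbitrary covariance matrix. For $\alpha<2$ we have $A\xi(x)=A[\xi,x,\nabla\xi(x)]$, where
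\begin{equation}\label{eq:generator}
A[w,x,q]=b\cdot q+\int_{|\omega|=1}\int_0^\infty\big(w(x+s\omega)-w(x)-\chi(s)s\,q\cdot\omega\big)\frac{ds}{s^p}\,\sigma(d\omega).
\end{equation}
Here $\sigma$ is a finite measure on the unit sphere, and
\begin{itemize}
\item $\chi=0$ and $b=0$ if $\alpha<1$;
\item $\chi=1_{(0,1)}$, $b\in\R^d$ is arbitrary, and $\int\omega\,\sigma(d\omega)=0$ if $\alpha=1$;
\item $\chi=1$ and $b=0$ if $\alpha>1$.
\end{itemize}
We say that a bounded continuous function $w$ has \emph{upper slope} $q$ at $x$ if, for some constant $L$,
\[w(x+z)\leq w(x)+q\cdot z+L|z|^\beta\quad\mbox{for all small }z.\]
Since $\beta>\alpha$ for $\alpha<2$, the expression \eqref{eq:generator} is then well defined in $[-\infty,\infty)$. The next lemma adapts an observation of Caffarelli and Silvestre \cite{CaS}.

\begin{lem}\label{lem:sub}
Let $\alpha<2$, $g\in\G$ and $x\in C_g$. If $u_g$ has upper slope $q$ at $x$, then
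\[A[u_g,x,q]-ru_g(x)+g(x)\geq0.\]
\end{lem}

\begin{proof}
Write $u=u_g$ and $P(x+z)=u(x)+q\cdot z+L|z|^\beta$, so that $u\leq P$ near $x$. By Lemma \ref{lem:basic}(iii) there are $W_n\in C_c^\infty$ with $u\leq W_n\leq u+n^{-2}$. Take smooth functions $0\leq\vartheta_n\leq1$ with $\vartheta_n(x+z)=1$ for $|z|\leq1/n$ and $\vartheta_n(x+z)=0$ for $|z|\geq2/n$, and put
\[\xi_n=\vartheta_nP+(1-\vartheta_n)W_n.\]
For large $n$ we have $\xi_n\geq u$, $\xi_n(x)=u(x)$ and $\nabla\xi_n(x)=q$. The gradient of $\xi_n$ is H\"older continuous with exponent $\beta-1$. As $\beta>\alpha$, the function $A\xi_n$ is bounded and continuous, and \eqref{eq:dynkin} extends to $\xi_n$ by mollification. If $\tau$ is the exit time from a small ball around $x$, then \eqref{eq:dynkin} and Lemma \ref{lem:basic}(ii) give
\[\E_x\int_0^\tau e^{-rt}\big((A-r)\xi_n+g\big)(X_t)dt=\E_xe^{-r\tau}(\xi_n-u)(X_\tau)\geq0.\]
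Shrinking the ball, we obtain $A\xi_n(x)-ru(x)+g(x)\geq0$.

The $\xi_n$ are uniformly bounded and converge pointwise to $u$. Moreover, $\xi_n(x+z)\leq P(x+z)+|z|^2$ in a neighborhood of $z=0$ that does not depend on $n$. Fatou's lemma yields $\limsup_nA\xi_n(x)\leq A[u,x,q]$.
\end{proof}

From now on, $\lambda_0,\lambda_1$ are positive numbers with $\lambda_0+\lambda_1=1$, and sums over $i$ run over $i=0,1$. The following inequality is the basis of our results. Its proof uses that the power $p$ is the same as the exponent of the kernel in \eqref{eq:generator}.

\begin{prop}\label{prop:key}
Let $\alpha<2$. For $i=0,1$ let $\phi_i\geq0$ be a continuous function that vanishes outside a compact set $F_i$. Let $\phi\in C_b^2$ with $\inf\phi>0$ fulfill
\begin{equation}\label{eq:touch}
\phi(\lambda_0y_0+\lambda_1y_1)\geq\lambda_0\phi_0(y_0)+\lambda_1\phi_1(y_1)\quad\mbox{for all }y_0\in F_0,\ y_1\in F_1,
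\end{equation}
with equality at some $(x_0,x_1)\in F_0\times F_1$. Write $x=\lambda_0x_0+\lambda_1x_1$. Then $\phi_i^p$ has upper slope $q_i=p\,\phi_i(x_i)^\alpha\nabla\phi(x)$ at $x_i$, and
\[A(\phi^p)(x)\geq\sum_i\lambda_iA[\phi_i^p,x_i,q_i].\]
\end{prop}

\begin{proof}
Write $q=\nabla\phi(x)$, $h_i=\phi_i(x_i)\geq0$ and $h=\phi(x)=\sum_i\lambda_ih_i$.
\begin{enumerate}[(a)]
\item If $x_i+z\in F_i$, we apply \eqref{eq:touch} with $y_i=x_i+z$ and $y_{1-i}=x_{1-i}$. Otherwise $\phi_i(x_i+z)=0$. In both cases, with a constant $L$,
\[\phi_i(x_i+z)\leq(h_i+q\cdot z+L|z|^2)^+.\]
The derivative of $t\mapsto(t^+)^p$ is locally H\"older continuous with exponent $\beta-1$. Hence $\phi_i^p$ has upper slope $q_i$ at $x_i$, also if $h_i=0$.

\item Fix a direction $\omega$ and put $a=q\cdot\omega$. For $s\geq0$ write $w(s)=\phi(x+s\omega)^p$ and $w_i(s)=\phi_i(x_i+s\omega)^p$. The inner integrals in \eqref{eq:generator} are $J_h(w)$ and $J_{h_i}(w_i)$, where for $k\geq0$
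\[J_k(\psi)=\int_0^\infty\big(\psi(s)-k^p-\chi(s)s\,pk^\alpha a\big)\frac{ds}{s^p}.\]
We compare them with the corresponding integrals for the functions
\[e_k(s)=\big((k+as)^+\big)^p\,1_{\{s<k\}}.\]
Note that $e_0=0$, that $e_k(s)=k^pe_1(s/k)$ for $k>0$, and that $J_1(e_1)$ is finite. Substituting $ks$ for $s$ gives, with $0\log0=0$,
\begin{equation}\label{eq:scaleJ}
J_k(e_k)=kJ_1(e_1)+1_{\{\alpha=1\}}\,2a\,k\log k.
\end{equation}
For $N>0$ and bounded $\psi\geq0$, consider the finite integral
\[I_N(\psi)=\int_0^\infty\min\{N,\psi(s)s^{-p}\}ds.\]
The same substitution shows that
\begin{equation}\label{eq:scaleI}
I_N(e_k)=kI_N(e_1).
\end{equation}

\item Let $(\psi,k)$ be one of the three pairs $(w,h)$, $(w_0,h_0)$, $(w_1,h_1)$. By (a) and the smoothness of $\phi$, we have $(\psi-e_k)^+=O(s^\beta)$ as $s\to0$, so $(\psi-e_k)^+s^{-p}$ is integrable. For real numbers $y,z$, the difference $\min\{N,y\}-\min\{N,z\}$ lies between $0$ and $y-z$ and converges monotonically to $y-z$. Monotone convergence for the positive and the negative part therefore yields
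\begin{equation}\label{eq:limit}
J_k(\psi)-J_k(e_k)=\int_0^\infty(\psi-e_k)(s)\frac{ds}{s^p}=\lim_{N\to\infty}\big(I_N(\psi)-I_N(e_k)\big)
\end{equation}
in $[-\infty,\infty)$.

\item For $t>0$ consider the compact sets
\begin{align*}
E(t)&=\{s\geq0:\phi(x+s\omega)\geq t^{1/p}s\},\\
E_i(t)&=\{s\geq0:\phi_i(x_i+s\omega)\geq t^{1/p}s\}.
\end{align*}
Each of them contains $0$. For $s\in E_i(t)$ we have $x_i+s\omega\in F_i$, because either $s=0$ or $\phi_i(x_i+s\omega)>0$. Hence \eqref{eq:touch} implies
\[E(t)\supseteq\lambda_0E_0(t)+\lambda_1E_1(t).\]
By the Brunn--Minkowski inequality for non-empty compact subsets of $\R$, the Lebesgue measures fulfill $|E(t)|\geq\sum_i\lambda_i|E_i(t)|$. Consequently,
\[I_N(w)=\int_0^N|E(t)|dt\geq\sum_i\lambda_i\int_0^N|E_i(t)|dt=\sum_i\lambda_iI_N(w_i).\]

\item By \eqref{eq:scaleI}, $I_N(e_h)=\sum_i\lambda_iI_N(e_{h_i})$. We subtract this from the last inequality and let $N\to\infty$. With \eqref{eq:limit} and \eqref{eq:scaleJ} we obtain
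\[J_h(w)\geq\sum_i\lambda_iJ_{h_i}(w_i)+1_{\{\alpha=1\}}\,2\,q\cdot\omega\,\Big(h\log h-\sum_i\lambda_ih_i\log h_i\Big).\]
Now integrate with respect to $\sigma$. The last term disappears, since $\int\omega\,\sigma(d\omega)=0$ for $\alpha=1$. The drift in \eqref{eq:generator} is present only for $\alpha=1$, and then $\nabla(\phi^p)(x)=2hq=\sum_i\lambda_iq_i$. This proves the claim.\qedhere
\end{enumerate}
\end{proof}

This leads to the first main result. The rewards in it need not be concave.

\begin{satz}\label{thm:BM}
Let $X$ be strictly $\alpha$-stable, $0<\alpha\leq2$, and let $g_0,g_1,g\in\G$ fulfill
\begin{equation}\label{eq:hyp}
g(\lambda_0y_0+\lambda_1y_1)\geq\lambda_0g_0(y_0)+\lambda_1g_1(y_1)\quad\mbox{for all }y_0,y_1\in\R^d.
\end{equation}
Then $C_g\supseteq\lambda_0C_{g_0}+\lambda_1C_{g_1}$, and for all $y_0\in C_{g_0}$, $y_1\in C_{g_1}$
\begin{equation}\label{eq:BM}
u_g(\lambda_0y_0+\lambda_1y_1)^{\frac1{1+\alpha}}\geq\lambda_0u_{g_0}(y_0)^{\frac1{1+\alpha}}+\lambda_1u_{g_1}(y_1)^{\frac1{1+\alpha}}.
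\end{equation}
\end{satz}

\begin{proof}
It suffices to prove \eqref{eq:BM}. Write $u_i=u_{g_i}$ and assume that both sets $C_{g_i}$ are non-empty.
\begin{enumerate}[(a)]
\item Let $\alpha<2$. For small $\eta>0$, the sets $F_i=\{u_i\geq\eta\}$ are non-empty compact subsets of $C_{g_i}$. Put $\phi_i=((u_i-\eta)^+)^{1/p}$. Let $W\in C_c^\infty$ be a supersolution for $g$, and let
\[\epsilon=\max_{y_0\in F_0,\,y_1\in F_1}\left[\Big(\sum_i\lambda_i\phi_i(y_i)\Big)^p-W\Big(\sum_i\lambda_iy_i\Big)\right]\]
be attained at $(x_0,x_1)$. We claim that $\epsilon\leq0$.

Suppose that $\epsilon>0$. Then $\phi=(W+\epsilon)^{1/p}$ fulfills the assumptions of Proposition \ref{prop:key}, whose notation we use. We have $u_i\leq\eta+\phi_i^p$ everywhere, with equality at $x_i$. Therefore $u_i$ has upper slope $q_i$ at $x_i$, and $A[u_i,x_i,q_i]\leq A[\phi_i^p,x_i,q_i]$. Proposition \ref{prop:key} and Lemma \ref{lem:sub} give
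\[AW(x)=A(\phi^p)(x)\geq\sum_i\lambda_i\big(ru_i(x_i)-g_i(x_i)\big).\]
By the convexity of $t\mapsto t^p$,
\[\sum_i\lambda_iu_i(x_i)\geq\sum_i\lambda_i\phi_i(x_i)^p\geq\phi(x)^p=W(x)+\epsilon.\]
Together with \eqref{eq:hyp}, this yields $(A-r)W(x)+g(x)\geq r\epsilon>0$, which is impossible for a supersolution.

Hence $\epsilon\leq0$. By Lemma \ref{lem:basic}(iii) and \eqref{eq:basic}, $W$ can be taken arbitrarily close to $u_g$. Letting $\eta\to0$ then gives \eqref{eq:BM}.

\item Let $\alpha=2$, so that $A=\frac12\sum_{j=1}^d\kappa_j\partial_{\omega_j}^2$ with $\kappa_j\geq0$ and unit vectors $\omega_j$. Choose $\alpha_n\in(1,2)$ with $\alpha_n\to2$. The operators
\[A_n\xi(x)=\frac{2-\alpha_n}2\sum_{j=1}^d\kappa_j\int_0^\infty\big(\xi(x+s\omega_j)+\xi(x-s\omega_j)-2\xi(x)\big)\frac{ds}{s^{1+\alpha_n}}\]
generate strictly $\alpha_n$-stable processes. Splitting the integral at $s=1$ and using Taylor's formula, we see that they fulfill the assumptions of Lemma \ref{lem:basic}(iv) with $\epsilon_n=O(2-\alpha_n)$. Thus the three value functions converge uniformly, and \eqref{eq:BM} follows from (a).\qedhere
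\end{enumerate}
\end{proof}

\begin{koro}\label{koro:index}
Under the assumptions of Theorem \ref{thm:BM}, for all $y_0,y_1\in\R^d$
\[\Gamma_g(\lambda_0y_0+\lambda_1y_1)\geq\lambda_0\Gamma_{g_0}(y_0)+\lambda_1\Gamma_{g_1}(y_1).\]
\end{koro}

\begin{proof}
For $c_i<\Gamma_{g_i}(y_i)$, apply the theorem to $g_i-c_i$ and $g-\sum_i\lambda_ic_i$, and use \eqref{eq:basic}.
\end{proof}

The second main result describes the solution of the impulse control problem. Note that the function $\Gamma_f$ in it does not depend on the cost $K$.

\begin{satz}\label{thm:main}
Let $X$ be strictly $\alpha$-stable, $0<\alpha\leq2$, let $f\in\G$ be concave, and let $r,K>0$. Let $c$ be as in Proposition \ref{prop:reduction} and let $C=\{v>Mv\}$ be the continuation region.
\begin{enumerate}[(i)]
\item The function $\Gamma_f$ is concave, and $C=\{\Gamma_f>c\}$ is a non-empty, bounded, open and convex set. The function $(v-Mv)^{1/(1+\alpha)}$ is concave on $C$. It is optimal to shift the process to a maximum point $y^*$ of $v$ whenever it is outside $C$.
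\item If $f$ is strictly concave, then so are both functions in (i). In particular, $C$ is strictly convex and $y^*$ is unique.
\item If $f$ is of class $C^1$, then so are $\Gamma_f$ and the boundary of $C$. The same holds for the class $C^{1,1}_{\mathrm{loc}}$.
\end{enumerate}
\end{satz}

\begin{proof}
Write $\Gamma=\Gamma_f$ and $u=u_{f-c}=v-Mv$.
\begin{enumerate}[(a)]
\item Since $f$ is concave, \eqref{eq:hyp} holds with $g_0=g_1=g=f-c$. Thus (i) follows from Theorem \ref{thm:BM}, Corollary \ref{koro:index}, Proposition \ref{prop:reduction} and Lemma \ref{lem:basic}(ii).

\item Let $f$ be strictly concave, $x_0\neq x_1$ and $x=(x_0+x_1)/2$. Choose $\xi\in C_c^\infty$ with $0\leq\xi\leq1$, $\xi(x_0)=0$ and $\xi(x_1)=1$. The function $k=(r-A)\xi$ is continuous and vanishes at infinity. For $\theta>0$ put
\[g_0=f-\theta k,\qquad g_1=f+\theta k,\qquad g=f+\epsilon(\theta),\]
where
\begin{align*}
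\epsilon(\theta)&=\sup_{y_0,y_1}\left[\frac\theta2\big(k(y_1)-k(y_0)\big)-\Delta(y_0,y_1)\right]\geq0,\\
\Delta(y_0,y_1)&=f\Big(\frac{y_0+y_1}2\Big)-\frac{f(y_0)+f(y_1)}2.
\end{align*}
Then \eqref{eq:hyp} holds with $\lambda_0=\lambda_1=1/2$.

We show that $\epsilon(\theta)=o(\theta)$ as $\theta\to0$. Let $\delta>0$. The pairs with $k(y_1)-k(y_0)\geq\delta$ have distance at least some $\varrho>0$, and one of their members lies in a fixed compact set. By concavity, $\Delta$ does not decrease when one point is moved away from the other along the line through both. On these pairs, $\Delta$ is therefore bounded below by its minimum over a compact set of pairs at distance $\varrho$. This minimum is positive by strict concavity. Hence $\epsilon(\theta)\leq\theta\delta/2$ for small $\theta$.

\item By \eqref{eq:dynkin}, every stopping time $\tau$ fulfills
\[\E_{x_0}\int_0^\tau e^{-rt}k(X_t)dt\leq0,\qquad\E_{x_1}\int_0^\tau e^{-rt}k(X_t)dt\geq1-\E_{x_1}e^{-r\tau}.\]
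As $1-e^{-r\tau}=r\int_0^\tau e^{-rt}dt$, we get $\Gamma_{g_0}(x_0)\geq\Gamma(x_0)$ and $\Gamma_{g_1}(x_1)\geq\Gamma(x_1)+r\theta$. Corollary \ref{koro:index} gives
\[\Gamma(x)+\epsilon(\theta)\geq\frac{\Gamma(x_0)+\Gamma(x_1)}2+\frac{r\theta}2.\]
If $x_0,x_1\in C$, we use $\tau=\tau_C$ and put $\kappa=1-\E_{x_1}e^{-r\tau_C}>0$. Theorem \ref{thm:BM} for $g_0-c$, $g_1-c$ and $g-c$ gives
\[\big(u(x)+\epsilon(\theta)/r\big)^{1/p}\geq\tfrac12u(x_0)^{1/p}+\tfrac12\big(u(x_1)+\kappa\theta\big)^{1/p}.\]
Since $\epsilon(\theta)=o(\theta)$ and $u(x)>0$, these two inequalities exclude equality in the midpoint inequalities for $\Gamma$ and $u^{1/p}$. This proves (ii).

\item Let $B$ be a ball, $c_0<\inf_Bf$, and let $F$ be the closure of $C_{f-c_0}$. Fix $x\in B$ and numbers $c_n\in(c_0,\Gamma(x))$ with $c_n\to\Gamma(x)$. Let $\pi_n$ be the discounted occupation measure of $X$ under $\Pro_x$ up to the exit from $C_{f-c_n}$, normalized to mass one. It is carried by the compact set $F$, and $\int f\,d\pi_n>c_n$ by Lemma \ref{lem:basic}(ii). The same stopping rule, read as a function of the increments of $X$, can be used for any starting point. Therefore $\Gamma(x+z)\geq\int f(y+z)\pi_n(dy)$ for all $z$. For a weak limit point $\pi$ of $(\pi_n)$ we obtain
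\[\Gamma(x+z)\geq\int_Ff(y+z)\pi(dy)\quad\mbox{for all }z,\mbox{ with equality for }z=0.\]
If $f\in C^1$, the concave function $\Gamma$ is thus touched from below at each point by a differentiable function. So it is differentiable, and hence of class $C^1$. If $\nabla f$ has Lipschitz constant $L$ on the $1$-neighborhood of $F$, we get moreover
\[-L|z|^2\leq\Gamma(x+z)-\Gamma(x)-\nabla\Gamma(x)\cdot z\leq0,\qquad x\in B,\ |z|\leq1,\]
which implies that $\nabla\Gamma$ is locally Lipschitz continuous. Finally, $\Gamma$ is concave and $c<\sup\Gamma$, so $\nabla\Gamma\neq0$ on $\partial C=\{\Gamma=c\}$. The implicit function theorem gives (iii).\qedhere
\end{enumerate}
\end{proof}

\begin{anmerk}
The class $C^{1,1}$ in (iii) cannot be replaced by $C^2$. For the deterministic motion $X_t=X_0+(t,0)$ and $f(x)=-|x|^2$, we have $\Gamma_f(x)=-x_2^2-\psi(x_1)$. Here $\psi(s)=s^2$ for $s\geq0$, while $\psi(s)\sim\min_{T>0}(s^2+sT+T^2/3)=s^2/4$ as $s\nearrow0$. So $\partial C$ is not of class $C^2$ at $x_1=0$.
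\end{anmerk}

\begin{anmerk}
In Theorem \ref{thm:main}(i), the Brownian exponent $1/3$ is the largest possible. In step (a) of the proof of Proposition \ref{prop:drift} below, taken with $\mu=0$, the value function grows like $z^3$ along a segment that starts at a boundary point.
\end{anmerk}

\section{Discussion and examples}\label{sec:examples}

\subsection{The value function as an expected infimum}
For one-dimensional L\'evy processes, it was proposed in \cite{C} to write the value function in terms of the running extrema up to an independent $Exp(r)$-distributed time $T$. In our setting, with $I=\inf_{t\leq T}\Gamma_f(X_t)$, we have in every dimension
\begin{equation}\label{eq:inf}
v(x)=\frac1r\,\E_x\max\{c,I\},\qquad\mbox{where}\quad\max_y\E_y(I-c)^+=rK.
\end{equation}
This follows from a classical argument for the Gittins index, see \cite{W} and \cite{BF}. The function $a\mapsto u_{f-a}(x)$ is convex and vanishes for large $a$. By Lemma \ref{lem:basic}(ii), it has the subgradient $-\Pro_x(T<\tau_{C_{f-a}})/r$, which equals $-\Pro_x(I>a)/r$ for almost all $a$. Integration over $a>c$ gives \eqref{eq:inf}. Theorem \ref{thm:main} adds that the representing function $\Gamma_f$ is concave.

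\subsection{The long-run average criterion}
Small-cost asymptotics as in \cite{AW} and \cite{AMS} lead to problems without discounting. The form of the optimal strategy is the same for these.

\begin{koro}
Let $X$ be strictly stable and not constant, and let $f\in\G$ be concave. There are a bounded open convex set $C$ and a point $y^*\in C$ such that shifting the process to $y^*$ whenever it is outside $C$ maximizes, for every $x$,
\[\liminf_{t\to\infty}\frac1t\,\E_x\left(\int_0^tf(X^S_s)ds-K\,\#\{n\geq1:\tau_n\leq t\}\right).\]
\end{koro}

\begin{proof}
We mark the dependence on $r\leq1$ by a superscript. A supersolution remains one if $r$ is increased. By Lemma \ref{lem:basic}(iii), $u^r_g$ therefore increases as $r$ decreases, and $c^r$ increases to some $c^0\leq\max f$. Put $g=f-c^0$. We have $u^r_g\leq u^r_{f-c^r}\leq K$ and $f-c^r\leq f-c^1$. By Lemma \ref{lem:basic}(i), all these functions vanish outside a fixed open ball $D$.

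As $X$ is not constant, $\sup_x\E_x\tau_D^2<\infty$. Hence $u^r_g$ and $u^r_{f-c^r}$ both converge uniformly to
\[u(x)=\sup_{\tau\leq\tau_D}\E_x\int_0^\tau g(X_t)dt,\]
and $u$ attains its maximum $K$ at some point $y^*$. The convex sets $C^r_g$ increase to $C=\{u>0\}$, and their exit times increase to $\tau_C$ by quasi left-continuity. Thus $\E_{y^*}\int_0^{\tau_C}g(X_t)dt=K$. By the renewal reward theorem, the strategy in the statement has average reward $c^0$. No strategy does better, since the lower limit of the time averages is at most that of the Abel means, and these are bounded by $rv^r(x)\to c^0$.
\end{proof}

\subsection{Connection to the ordinary theory of optimal stopping}
Consider the problem $V(x)=\sup_\tau\E_xe^{-r\tau}G(X_\tau)$. If Dynkin's formula applies to $G$, then $V-G=u_g$ with $g=(A-r)G$. If $g\in\G$ is concave, the proof of Theorem \ref{thm:main} applies to $C_g=\{V>G\}$. For a standard Brownian motion and a positive definite quadratic form $G(x)=x\cdot Qx$, the continuation region was characterized by integral equations and computed numerically in \cite{CCMS}. Here $g(x)=\operatorname{tr}Q-r\,x\cdot Qx$. Thus the region is strictly convex with $C^{1,1}$ boundary in every dimension, and $(V-G)^{1/3}$ is strictly concave on it.

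\subsection{Connection to mean exit times}
A fixed domain is a limiting case of a concave reward. The following statement is due to \cite{Bo} and \cite{Ke} for Brownian motion and, in a stronger strict form, to \cite{LSZ} for isotropic stable processes. We obtain it for all spectral measures.

\begin{koro}
Let $X$ be strictly $\alpha$-stable and not constant, and let $D$ be bounded, open and convex. Then $x\mapsto(\E_x\tau_D)^{1/\alpha}$ is concave on $D$.
\end{koro}

\begin{proof}
Let $U$ be an open convex set with $\overline U\subseteq D$, let $x_0,x_1\in U$ and $x=\sum_i\lambda_ix_i$. Define $z_i>0$ by $z_i^\alpha=\E_{x_i}\int_0^{\tau_U}e^{-rt}dt$ and put $z=\sum_i\lambda_iz_i$. The functions $g_i=z_i-n\dist(\cdot,U)$ and $g=z-n\dist(\cdot,U)$ fulfill \eqref{eq:hyp}, and $u_{g_i}(x_i)\geq z_i^p$. For large $n$ we have $C_g\subseteq D$ by Lemma \ref{lem:basic}(i). Theorem \ref{thm:BM} then gives
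\[z\,\E_x\tau_D\geq u_g(x)\geq z^p,\]
that is, $(\E_x\tau_D)^{1/\alpha}\geq\sum_i\lambda_iz_i$. Now let $r\to0$ and $U\nearrow D$, and use quasi left-continuity.
\end{proof}

\subsection{Example: Brownian motion with drift}
In dimension one, a drift does not affect the form of the optimal strategy. In higher dimensions it does.

\begin{prop}\label{prop:drift}
Let $d\geq2$, $r,K>0$, and let $X$ be a continuous L\'evy process with drift $b$ and covariance matrix $\Sigma$. The continuation region is convex for all concave $f\in\G$ if and only if $b=0$ or $\Sigma=0$, that is, if and only if $X$ is strictly stable.
\end{prop}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:main}. Let $b\neq0$ and $\Sigma\neq0$. After a linear change of coordinates, the first coordinate of $X$ is $B_t+\mu t$, with a standard Brownian motion $B$ and $\mu>0$. Let $X^\epsilon$ be obtained by multiplying the increments of the other coordinates by $\epsilon\geq0$. We consider $g(x)=1-|x_1|-\dots-|x_d|$.
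\begin{enumerate}[(a)]
\item Let $\epsilon=0$. On the line $x_2=z-1$, $x_3=\dots=x_d=0$, where $z>0$ is small, we have a one-dimensional problem with reward $z-|x_1|$. We look for its value function in the form $z^3w(x_1/z)$, where $w=0$ outside an interval $(a_-,a_+)$ and
\[\tfrac12w''+\mu zw'-rz^2w=|s|-1\mbox{ on }(a_-,a_+),\qquad w(a_\pm)=w'(a_\pm)=0.\]
The adjoint equation $\frac12\psi''-\mu z\psi'-rz^2\psi=0$ has a basis of solutions that is smooth in $z$, with $\psi_0(s)=1+O(z^2)$ and $\psi_1(s)=s+\mu zs^2+O(z^2)$. Integration by parts shows that $w$ exists if and only if
\[\int_{a_-}^{a_+}(1-|s|)\psi_j(s)ds=0,\qquad j=0,1.\]
For $z=0$ this holds with $a_\pm=\pm2$ and $w(s)=(2-|s|)^2(1+|s|)/3$. The equations linearized at this point are
\[a_-'-a_+'=0,\qquad-2a_-'-2a_+'-\tfrac83\mu=0.\]
By the implicit function theorem, there are smooth solutions
\[a_\pm(z)=\pm2-\tfrac23\mu z+O(z^2).\]
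For $z=0$, $w$ is positive inside the interval and $w''=2$ at its ends. Hence $w$ is positive inside the interval for small $z$ as well. Outside the interval the reward is negative. It\^o's formula now verifies that $z^3w(x_1/z)$ is the value function.

\item By (a), $C_g$ meets the line with parameter $z$ in the interval $(za_-(z),za_+(z))$. The left endpoint has second derivative $-4\mu/3$ at $z=0$, so it is strictly concave for small $z$. Adding a constant to $g$ only shifts $z$. Hence, for some $\delta>0$, there are two points of $C_{g-\delta}$ whose midpoint is not in $C_{g+\delta}$.

By Lemma \ref{lem:basic}(iv), the set $C_g$ belonging to $X^\epsilon$ is not convex if $\epsilon>0$ is small. As $X^\epsilon$ is an invertible linear image of $X$, there is a concave $\tilde g\in\G$ for which the set $C_{\tilde g}$ belonging to $X$ is not convex. For $f=K\tilde g/\max u_{\tilde g}$ we have $c=0$ in Proposition \ref{prop:reduction}, and the continuation region is $C_{\tilde g}$.\qedhere
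\end{enumerate}
\end{proof}

We do not know whether there are L\'evy processes with jumps that have convex continuation regions in dimension $d\geq2$ without being strictly stable.

\subsection{Example: Proportional costs}
Let $d=2$, let the first coordinate be a standard Brownian motion, and let the second be constant between interventions. Take $f(x)=-|x_1|-|x_2|$, and let a shift from $x$ to $y$ cost $K+\kappa|y_1-x_1|$, so that $Mv(x)=\sup_y(v(y)-K-\kappa|y_1-x_1|)$. For $\kappa=0$, Theorem \ref{thm:main} applies. We show that the continuation region is not convex for any $\kappa\in(0,1/r)$.

Let $v_1$ be the value function of the one-dimensional problem with reward $-|s|$ and the same costs, which was solved in \cite{CR}. It is even and of class $C^1$, and there is a target $a>0$ such that $\frac12v_1''-rv_1=|s|$ and $|v_1'|\leq\kappa$ on $[-a,a]$, while $v_1'\leq-\kappa$ on $[a,\infty)$. Clearly $v(x)\leq v_1(x_1)$, with equality for $x_2=0$. Hence $Mv(x)=\psi(x_1)$, where $\psi=v_1-K$ on $[-a,a]$ and $\psi$ is continued linearly as a $C^1$ function.

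By dynamic programming (\cite{BL}), $v$ is the value of the stopping problem with running reward $f$ and terminal reward $Mv$. It\^o's formula gives, in the notation \eqref{eq:u} for the one-dimensional Brownian motion,
\[(v-Mv)(s,z)=u_{g-z}(s),\quad z\geq0,\qquad\mbox{where }g(s)=\tfrac12\psi''(s)-r\psi(s)-|s|.\]
The even function $g$ equals $rK$ on $(-a,a)$ and decreases linearly to $-\infty$ on $(a,\infty)$. Put $m=g(a+)$. If $m\leq rK$, we would have $u_g(0)<K$, whereas $u_g(0)=v_1(0)-\psi(0)=K$. Thus $m>rK$.

Now take $z$ slightly smaller than $m$. Then $g-z$, and therefore $u_{g-z}$, is positive at two points $\pm s_0$ just outside $[-a,a]$. On the other hand, $W(s)=(m-z)s^2/(ra^2)$ fulfills $\frac12W''-rW+g-z\leq0$ on $(-a,a)$, and $W(\pm a)=(m-z)/r\geq\sup u_{g-z}$. Dynkin's formula up to the exit from $(-a,a)$ gives $u_{g-z}(0)\leq W(0)=0$. So the points $(\pm s_0,z)$ belong to the continuation region, and their midpoint does not.

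\begin{thebibliography}{99}

\bibitem{AMS} A. Altarovici, J. Muhle-Karbe, and H. M. Soner. Asymptotics for fixed transaction costs. \emph{Finance Stoch.}, 19:363--414, 2015.

\bibitem{AL} F. Alvarez and F. Lippi. Price setting with menu cost for multiproduct firms. \emph{Econometrica}, 82:89--135, 2014.

\bibitem{ALL} O. Alvarez, J.-M. Lasry, and P.-L. Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.}, 76:265--288, 1997.

\bibitem{AW} C. Atkinson and P. Wilmott. Portfolio management with transaction costs: an asymptotic analysis of the Morton and Pliska model. \emph{Math. Finance}, 5:357--367, 1995.

\bibitem{BF} P. Bank and H. F\"ollmer. American options, multi-armed bandits, and optimal consumption plans: a unifying view. In \emph{Paris-Princeton Lectures on Mathematical Finance 2002}, pages 1--42. Springer, 2003.

\bibitem{BL} A. Bensoussan and J.-L. Lions. \emph{Impulse Control and Quasi-Variational Inequalities}. Gauthier-Villars, 1984.

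\bibitem{Bo} C. Borell. Greenian potentials and concavity. \emph{Math. Ann.}, 272:155--160, 1985.

\bibitem{BrL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CRS} L. Caffarelli, X. Ros-Oton, and J. Serra. Obstacle problems for integro-differential operators: regularity of solutions and free boundaries. \emph{Invent. Math.}, 208:1155--1211, 2017.

\bibitem{CaS} L. Caffarelli and L. Silvestre. Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.}, 62:597--638, 2009.

\bibitem{C} S. Christensen. On the solution of general impulse control problems using superharmonic functions. \emph{Stochastic Process. Appl.}, 124:709--729, 2014. arXiv:1304.3578.

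\bibitem{CCMS} S. Christensen, F. Crocce, E. Mordecki, and P. Salminen. On optimal stopping of multidimensional diffusions. \emph{Stochastic Process. Appl.}, 129:2561--2581, 2019.

\bibitem{CS} S. Christensen and P. Salminen. Impulse control and expected suprema. \emph{Adv. in Appl. Probab.}, 49:238--257, 2017.

\bibitem{CSo} S. Christensen and T. Sohr. A solution technique for L\'evy driven long term average impulse control problems. \emph{Stochastic Process. Appl.}, 130:7303--7337, 2020.

\bibitem{CR} G. M. Constantinides and S. F. Richard. Existence of optimal simple policies for discounted-cost inventory and cash management in continuous time. \emph{Oper. Res.}, 26:620--636, 1978.

\bibitem{DGW} M. H. A. Davis, X. Guo, and G. Wu. Impulse control of multidimensional jump diffusions. \emph{SIAM J. Control Optim.}, 48:5276--5293, 2010.

\bibitem{GW} X. Guo and G. Wu. Smooth fit principle for impulse control of multidimensional diffusion processes. \emph{SIAM J. Control Optim.}, 48:594--617, 2009.

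\bibitem{HST} J. M. Harrison, T. M. Sellke, and A. J. Taylor. Impulse control of Brownian motion. \emph{Math. Oper. Res.}, 8:454--466, 1983.

\bibitem{KV} M. N. Katehakis and A. F. Veinott, Jr. The multi-armed bandit problem: decomposition and computation. \emph{Math. Oper. Res.}, 12:262--268, 1987.

\bibitem{Ke} A. U. Kennington. Power concavity and boundary value problems. \emph{Indiana Univ. Math. J.}, 34:687--704, 1985.

\bibitem{Ki} S. Kitano. Ellipsoidal positivity sets for fractional obstacle problems with quadratic forcing. arXiv:2609.00703, 2026.

\bibitem{Ko} N. J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.}, 32:603--614, 1983.

\bibitem{Ku} T. Kulczycki. On concavity of solutions of the Dirichlet problem for the equation $(-\Delta)^{1/2}\varphi=1$ in convex planar regions. \emph{J. Eur. Math. Soc.}, 19:1361--1420, 2017.

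\bibitem{LS} J. Li and S. Shi. Strict concavity of the torsion function for the restricted half-Laplacian in bounded convex domains. arXiv:2608.19586, 2026.

\bibitem{LSZ} Y. Liu, S. Shi, and Y. Zhang. Sharp power concavity for fractional torsion and Poisson problems in bounded convex domains. arXiv:2612.16891, 2026.

\bibitem{MP} A. J. Morton and S. R. Pliska. Optimal portfolio management with fixed transaction costs. \emph{Math. Finance}, 5:337--356, 1995.

\bibitem{PS} G. Peskir and A. Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.

\bibitem{Sal} P. Salani. Combination and mean width rearrangements of solutions to elliptic equations in convex sets. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:763--783, 2015.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{W} P. Whittle. Multi-armed bandits and the Gittins index. \emph{J. Roy. Statist. Soc. Ser. B}, 42:143--149, 1980.

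\end{thebibliography}

\appendix
\section{On the auxiliary optimal stopping problem}\label{appendix}
We prove Lemma \ref{lem:basic}. Here $X$ is an arbitrary L\'evy process.
\begin{enumerate}[(i)]
\item This argument works for every continuous $g$ that is bounded above. Mollifying the indicator function of the $\epsilon/2$-neighborhood of $F$ gives a smooth function $0\leq H\leq m$ that equals $m$ on $F$ and vanishes at distance at least $\epsilon$ from $F$. Its $C^2$-norm is bounded in terms of $m,\epsilon,d$, so $\|AH\|_\infty\leq N$ for some $N=N(m,\epsilon,d,c_A)$. Outside $F$ we then have $g\leq(r-A)H$. Let $\zeta$ be the entrance time into $F$. The strong Markov property at $\zeta$, the bound $u_g\leq m$, and \eqref{eq:dynkin} give, for every stopping time $\tau$,
\[\E_x\int_0^\tau e^{-rt}g(X_t)dt\leq\E_x\left(\int_0^{\tau\wedge\zeta}e^{-rt}g(X_t)dt+e^{-r(\tau\wedge\zeta)}H(X_{\tau\wedge\zeta})\right)\leq H(x).\]

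\item The function $\tilde g=\max\{g,-n\}$ is bounded and uniformly continuous. So is $u_{\tilde g}$, since
\begin{equation}\label{eq:shift}
u_{\tilde g}(x+z)=u_{\tilde g(\cdot+z)}(x).
\end{equation}
The gain process $\int_0^te^{-rs}\tilde g(X_s)ds$ is bounded and continuous on $[0,\infty]$. By the general theory of optimal stopping, see \cite[Chapter 1]{PS}, the process
\[e^{-rt}u_{\tilde g}(X_t)+\int_0^te^{-rs}\tilde g(X_s)ds\]
is a supermartingale, it is a martingale up to $\tau_{C_{\tilde g}}$, and this stopping time is optimal. By (i), the sets $C_{\tilde g}$ lie in one ball for all large $n$. If $n$ is so large that $\tilde g=g$ on this ball, then $\tau_{C_{\tilde g}}$ gives the same reward for $g$ as for $\tilde g$. As $g\leq\tilde g$, we get $u_g=u_{\tilde g}$, and (ii) follows.

\item Choose $n$ so large that $u_{\tilde g+a}=u_{g+a}$ for $a=\delta/2$ and $a=\delta$. Let $\rho$ be a smooth probability density with compact support, so concentrated that $|\tilde g(\cdot-z)-\tilde g|\leq\delta/2$ for all $z$ in its support. Put $W=u_{\tilde g+\delta/2}*\rho\in C_c^\infty$. By \eqref{eq:shift}, $0\leq W\leq u_{g+\delta}$. Convolution commutes with the semigroup of $X$, so the supermartingale property gives
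\[\E_x\left(e^{-rt}W(X_t)+\int_0^te^{-rs}\big((\tilde g+\delta/2)*\rho\big)(X_s)ds\right)\leq W(x).\]
Differentiating at $t=0$ and using $(\tilde g+\delta/2)*\rho\geq g$, we see that $W$ is a supersolution. The choices of $n$ and $\rho$ depend on $X$ only through an upper bound for $c_A$. Hence $\|W\|_{C^3}$ is bounded in terms of $g,\delta,r$ and such a bound.

\item Let $W\leq u_{g+\delta}$ be a supersolution for $g+\delta/2$ and $A$, as in (iii). For large $n$ it is a supersolution for $g$ and $A_n$, so $u^n_g\leq u_{g+\delta}$. Conversely, let $W_n\leq u^n_g$ be the supersolutions for $g-\delta/2$ and $A_n$ constructed in (iii). Their $C^3$-norms are bounded. For large $n$ they are therefore supersolutions for $g-\delta$ and $A$, and $u_{g-\delta}\leq u^n_g$.\qed
\end{enumerate}

\end{document}
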